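\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The typical power of a prime in a partition function]{The typical power of a prime dividing partition functions and the coefficients of the $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1970s, Serre proved that almost all of the even-indexed coefficients $c(2n)$ of the $j$-invariant are divisible by any fixed power of $2$. Gordon and Ono later did the same for partitions into odd parts, and many similar results have followed. These theorems say that a valuation tends to infinity, but not how fast. We find the rate. For the $j$-invariant we prove that, \emph{for almost all $n$},
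$$\nu_2\big(c(2n)\big)=(2+o(1))\log\log n.$$
More generally, for every prime $p$ and every weakly holomorphic form of integral weight $k\le 0$ with no poles $p$-adically near $\infty$, we show that the valuation of the $n$th coefficient is almost always $\gg\log\log n$, and that this order of magnitude is the true one. The proofs use supersingular points, an auxiliary newform of weight $2-k$, and the spectral expansion of Buzzard, Calegari, and Loeffler. The upper bounds also use the recent zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

In 1949, Lehner \cite{Leh} found an infinite family of congruences modulo powers of $2$ for the coefficients of
$$j=q^{-1}+744+\sum_{n\ge1}c(n)q^n,$$
namely $2^{3e+8}\mid c(2^en)$ for $e\ge1$. The odd part of the index contributes further powers of $2$. For example,
$$c(2)=2^{11}\cdot 10495,\quad c(6)=2^{13}\cdot 519045813,\quad c(10)=2^{12}\cdot 5509617507225.$$
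Serre \cite{Ser76} showed that this contribution is usually large: each fixed power of $2$ divides $c(2n)$ for \emph{almost all} $n$, that is, outside a set of natural density zero.

Partition functions behave in the same way. Put $E(q)=\prod_{n\ge1}(1-q^n)$. The number $PO(n)$ of partitions into odd parts, and the number $PDO(n)$ of such partitions with designated summands \cite{ALL}, are generated by
$$\sum_{n\ge0}PO(n)q^n=\frac{E(q^2)}{E(q)},\qquad \sum_{n\ge0}PDO(n)q^n=\frac{E(q^4)E(q^6)^2}{E(q)E(q^3)E(q^{12})}.$$
Gordon and Ono \cite{GO} proved that $PO(n)$ is almost always divisible by any fixed power of $2$, and Treneer \cite{Tre} developed the method for general weakly holomorphic forms. Chern and Sellers \cite{CS} proved that $PDO(2^{2e+3}n)\equiv PDO(2^{2e+1}n)\pmod{2^{2e+3}}$, and asked about divisibility of $PDO(n)$ by high powers of $2$. See \cite{Up} for recent general work on the operator $U_p$.

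This literature either follows the powers of $p$ in the index or fixes the modulus, as in the asymptotic formulas of Bella\"{\i}che and Soundararajan \cite{BS}. Neither approach tells us how large a power of $p$ divides a typical value. For instance, Kolberg's congruence \cite{Kol} between $c(2n)$ and $-2^{11}\sigma_7(n)$ modulo $2^{16}$, for odd $n$, determines the valuation only on a set of density zero. For a Hecke eigenform the valuation is an additive function, and the question is routine. The series above, however, generate Hecke modules of infinite rank. Each coefficient is, in effect, a sum of infinitely many multiplicative functions, and one has to rule out cancellation among them.

Fix a prime $p$, and let $\nu$ be the $p$-adic valuation with $\nu(p)=1$. We call a weakly holomorphic form \emph{$p$-tame} if, for some $a$, it is holomorphic at every cusp whose denominator is divisible by $p^a$ (including $\infty$). This is the condition under which the arguments of Serre, Gordon--Ono, and Treneer work. A \emph{square class} modulo $N$ is the set of positive integers lying in one coset of the squares in $(\Z/N\Z)^\times$.

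\begin{theorem}\label{th:main}
Let $f=\sum_{n\ge0}a(n)q^n\in\Z[[q]]$ be a $p$-tame weakly holomorphic form of integral weight $k\le0$ on $\Gamma_0(N)$, with real character $\chi$, where $8p\mid N$.
\begin{enumerate}
\item There is $c>0$ such that $\nu(a(n))\ge c\log\log n$ for almost all $n$.
\item Let $\cC$ be a square class modulo $N$ on which $a(n)$ is not identically zero. There are a constant $C$ and a newform $\sum b(n)q^n$ of weight $2-k$, without complex multiplication, such that
$$\nu(a(n))\le C\log\log n$$
for almost all $n\in\cC$ with $b(n)\ne0$. These $n$ form a set of positive lower density.
\end{enumerate}
\end{theorem}

The condition $8p\mid N$ can always be arranged by enlarging $N$. Indices having a factor in common with $N$ are reached by applying the theorem to $\sum a(dn)q^n$, which is again $p$-tame. The theorem applies to $\sum c(pn)q^n$ for every $p$. With $p=2$, it applies to $\sum PO(n)q^{24n+1}$ and $\sum PDO(n)q^n$, which have levels $1152$ and $144$.

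\begin{corollary}
The $2$-adic valuations of $PO(n)$ and $PDO(n)$ are $\gg\log\log n$ for almost all $n$. In neither case can $\log\log n$ be replaced by a function of larger order.
\end{corollary}

For the $j$-invariant we remove the condition $b(n)\ne0$ and find the exact constant. Introduce the Hauptmodul
$$\xi=\xi(q):=q\,\frac{E(q^2)^{24}}{E(q)^{24}}$$
of $X_0(2)$, whose coefficients count partitions into odd parts in $24$ colors.

\begin{theorem}\label{th:j}
Let $p=2$, and let $\sum a(n)q^n$ be any nonconstant polynomial in $\xi$ with integer coefficients. For almost all $n$,
$$\nu(a(n))=(2+o(1))\log\log n.$$
In particular, this holds for $a(n)=c(2n)$.
\end{theorem}

The upper bounds in Theorems \ref{th:main} and \ref{th:j} use the zero-free half-plane for Dedekind zeta functions in Liu's preprint \cite{Liu}, which extends \cite{OAI}. It enters only through \eqref{eq:cheb}, which also follows from the generalized Riemann hypothesis. The lower bounds, and everything in Sects.~\ref{sec:ss}--\ref{sec:new}, are independent of it.

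Our main auxiliary quantity is $\mu(T)$, the least valuation of a coefficient of $Tf$, where $T$ is a Hecke operator. In Sect.~\ref{sec:ss} we compare such valuations with orders of vanishing at supersingular points. This yields the structure of the Hecke algebra of $f$, and the lower bound, in Sect.~\ref{sec:hecke}. In Sect.~\ref{sec:new} we use the pole of $f$ to bound $\mu(T)$ by an eigenvalue of one classical newform. Sect.~\ref{sec:padic} passes from $\mu$ to individual coefficients by varying the largest prime factor of $n$. Theorem \ref{th:j} is proved in Sect.~\ref{sec:j}, and Sect.~\ref{sec:end} contains some closing remarks. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Supersingular points}\label{sec:ss}

\subsection{The integral model}

Fix an isomorphism $\mathbb{C}\cong\overline{\Q}_p$. Let $M=M_0p^a$ be a multiple of $N$ with $p\nmid M_0$ and $M_0\ge3$. Let $O$ be the ring of integers of a finite unramified extension of $\Q_p(\zeta_M)$, with uniformizer $\pi$. Let $Y$ be the Katz--Mazur model over $O$ of the open modular curve for $\Gamma(M)$.

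We recall the following from \cite[Chaps.~5, 10, and Theorem 13.7.6]{KM}. The scheme $Y$ is affine and regular. Its special fiber is reduced, with irreducible components $Z_x$ indexed by $x\in\mathbb{P}^1(\Z/p^a\Z)$. Every component passes through every supersingular point, and the components do not meet elsewhere. The cusp $u/v$ lies on the closure of $Z_{(u:v)}$. We take $O$ large enough that the supersingular points, and all isogenies between them, are defined over its residue field.

Put $\cM_k=H^0(Y,\omega^k)$. This is the module of weakly holomorphic forms of weight $k$ on $\Gamma(M)$ whose expansions at all cusps have coefficients in $O$. Let $J\subset\cM_0$ be the ideal of the supersingular points. For $h$ of weight $k$ and $g$ of weight $2-k$, let
$$\langle h,g\rangle_x$$
be the sum of the constant terms of $hg$ at the cusps of $Z_x$.

\subsection{Valuations and orders of vanishing}

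\begin{theorem}\label{th:ss}
There is an integer $r=r(M)$ with the following properties. Let $k\le0$, $h\in\cM_k$, and $i\ge1$.
\begin{enumerate}
\item If $\pi^i$ divides the expansion of $h$ at $\infty$, then $h\in J^i\cM_k$.
\item If $h\in J^{ri}\cM_k$ is holomorphic at the cusps of $Z_\infty$, then $\pi^i$ divides its expansion at $\infty$.
\item If $h\in J^{ri}\cM_k$, then $\pi^i\mid\langle h,g\rangle_x$ for all $g\in\cM_{2-k}$ and all $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the $q$-expansion principle shows that $h$ vanishes to order at least $i$ along $Z_\infty$. Since $Y$ is regular, the ideal of $Z_\infty$ is invertible. It is contained in $J$, so (1) follows.

For the other parts, let $A=E_{p-1}$ if $p\ge5$ and $A=E_4$ otherwise, and let $w$ be the weight of this Eisenstein series. It lifts a power of the Hasse invariant. Hence there is $r_0$ such that $J^{r_0}\cM_k\subset\pi\cM_k+A\cM_{k-w}$ for every $k$.

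The components $Z_x$ become disjoint when $A$ is inverted. Thus, for some $s\ge1$ and each $x$, there is $u\in A^{-s}\cM_{sw}$ which is $1$ on $Z_x$ and $0$ on the other components. Let $P_i\in\Z[X]$ be the polynomial of degree $2i-1$ with $P_i\equiv0\pmod{X^i}$ and $P_i\equiv1\pmod{(1-X)^i}$.

Take $r=r_0(2s+1)$. If $h\in J^{ri}\cM_k$, then $h\equiv A^{2si}h_1\pmod{\pi^i}$ for some $h_1\in\cM_{k-2siw}$. The form
$$h':=A^{2si}h_1P_i(u)\in A\cM_{k-w}$$
is congruent modulo $\pi^i$ to $h$ at the cusps of $Z_x$, and to $0$ at all other cusps.

The constant terms of the weight $2$ form $h'g$ sum to zero by the residue theorem. This gives (3).

For (2), take $x=\infty$. Then $h'/A$ has negative weight and is holomorphic modulo $\pi^i$ at every cusp. If it were exactly divisible by $\pi^e$ with $e<i$, then $\pi^{-e}h'/A$ would reduce to a nonzero holomorphic form of negative weight on some complete component. This is impossible, so $\pi^i\mid h'$.
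\end{proof}

\section{The Hecke algebra of $f$}\label{sec:hecke}

Let $f$ be as in Theorem \ref{th:main}. The letter $\ell$ always denotes a prime not dividing $N$. Let $\cH=\Z_p[T_\ell:\ell\nmid N]$ act in weight $k$ with character $\chi$, and define $T_n$ for $(n,N)=1$ as usual. For $T\in\cH$, let $\mu(T)$ be the least valuation of a coefficient of $Tf$ at $\infty$. Put
$$I_j:=\{T:\mu(T)\ge j\},\qquad \T:=\varprojlim\cH/I_j.$$
Both $Tf$ and $\mu(T)$ are defined for $T\in\T$. We identify open ideals of $\cH$ with their closures in $\T$.

\subsection{Contraction}

The next result is a form of the analyticity of Hecke actions studied by Pan \cite{Pan}. The use of supersingular points goes back to Serre \cite{Ser96}.

\begin{theorem}\label{th:contract}
For $j\ge1$ we have $|\T/I_j|\le\exp(Cj^2)$. Moreover, for every integer $L\ge1$ there is an open ideal $\fa\subset\T$ such that $\fa^i\subset I_{Li}$ for all $i\ge0$.
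\end{theorem}

\begin{proof}
Choose $M$ so that $f$ is holomorphic at the cusps of $Z_\infty$. The operators $T_\ell$ preserve this property. Choose $e$ with $p^ef\in\cM_k$.

An isogeny of degree $\ell$ identifies the deformation spaces of two supersingular curves. Therefore, on the completion of $(Y,\omega)$ at a supersingular point, $T_\ell$ acts on forms of level $N$ as $\ell^{-1}$ times a sum of $\ell+1$ pullbacks, by isomorphisms with the completions at supersingular points. In particular,
$$F^i:=\{T\in\cH: p^eTf\in J^i\cM_k\}$$
is an ideal, and $F^0=\cH$. Parts (1) and (2) of Theorem \ref{th:ss} give an integer $C_0$ such that
\begin{equation}\label{eq:compare}
F^{C_0j}\subset I_j\subset F^j\qquad(j\ge1).
\end{equation}
The group $\cH/F^i$ embeds in $\cM_k/J^i\cM_k$, which has order $\exp(O(i^2))$. This proves the first claim.

Now put $s=C_0L$. The operator induced on $\bigoplus_iJ^i\cM_k/J^{i+s}\cM_k$ by an isomorphism of completions depends only on that isomorphism modulo $J^{s+1}$. There are finitely many such operators. Together with $0$ they are closed under composition, and they are killed by $p^s$, so they span a finite ring.

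It follows that the annihilator $\fa$ of $\bigoplus_iF^i/F^{i+s}$ has finite index in $\cH$. It is therefore already the annihilator of finitely many of the summands. Hence it contains some $F^i$, and so is open. Finally, $\fa^i\subset F^{si}\subset I_{Li}$ by \eqref{eq:compare}.
\end{proof}

\subsection{Traces of Frobenius}

Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $N\infty$, with Haar probability measure. Let $d:G\to\Z_p^\times$ be the character with $d(\Frob_\ell)=\chi(\ell)\ell^{k-1}$.

\begin{theorem}\label{th:galois}
There is a continuous class function $t:G\to\T$ with $t(\Frob_\ell)=T_\ell$. It vanishes at complex conjugation, and $(t,d)$ satisfies every integral polynomial identity satisfied by traces and determinants of $2\times2$ matrices. Modulo $I_j$, the function $t$ factors through a quotient of $G$ of order at most $\exp(Cj^2)$.
\end{theorem}

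\begin{proof}
The form $F=E(q)^{24p^a}/E(q^{p^a})^{24}$ has weight $12(p^a-1)$ and is $1$ modulo $p$. It vanishes at all cusps whose denominator is not divisible by $p^a$. Take $a$ as in the definition of tameness. For large $j$, the form $fF^{p^j}$ is holomorphic, and $T(fF^{p^j})\equiv Tf\pmod{p^j}$ for all $T\in\cH$. Thus $\T/I_j$ is a quotient of a classical Hecke algebra. Deligne's representations and the Chebotarev theorem then give $t$ and its stated identities.

For the last claim, let $B$ be the quotient of $(\T/I_j)[G]$ by the kernel of the pairing $(X,X')\mapsto t(XX')$. Then $t$ factors through the image $G_j$ of $G$ in $B^\times$. In $B$ we have
\begin{align}
(\theta-1)^2&=(t(\theta)-2)\theta-(d(\theta)-1),\label{eq:CH}\\
\sigma\tau+\tau\sigma&=t(\sigma)\tau+t(\tau)\sigma+t(\sigma\tau)-t(\sigma)t(\tau).\label{eq:swap}
\end{align}
Take $\fa$ from Theorem \ref{th:contract} with $L=1$. Let $G_0$ be an open normal subgroup on which $t\equiv2$ and $d\equiv1$ modulo $\fa$. By \eqref{eq:CH}, its elements are unipotent in $B$, so its image is a $p$-group.

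The maximal pro-$p$ quotient of $G_0$ is finitely generated, by Hermite's theorem. Hence $G_j$ has $r$ generators, with $r$ independent of $j$. By \eqref{eq:CH} and \eqref{eq:swap}, $B$ is spanned by the $2^r$ ordered products of distinct generators. Therefore $|G_j|\le|\T/I_j|^{2^r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Keep the same $\fa$. Since $t$ vanishes at complex conjugation, the primes $\ell$ with $T_\ell\in\fa$ have a positive density $\delta$. Suppose that $i$ such primes $\ell_1,\dots,\ell_i$ divide $n$ exactly once. Then $a(n)$ is a coefficient of $T_{\ell_1}\cdots T_{\ell_i}f$, so
\begin{equation}\label{eq:every}
\nu(a(n))\ge i.
\end{equation}
By the Tur\'an--Kubilius inequality, we may take $i=(\delta+o(1))\log\log n$ for almost all $n$.
\end{proof}

\section{An auxiliary newform}\label{sec:new}

We now show that a congruence for $f$ forces a congruence of proportional strength for a fixed classical form.

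\begin{theorem}\label{th:newform}
Suppose that $f$ is not constant, and let $S$ be a finite set of positive integers prime to $N$. There is a newform $\sum b(n)q^n$ of weight $2-k$ without complex multiplication, of level dividing a power of $N$, with the following properties. We have $b(n)\ne0$ for $n\in S$. The rule $\lambda(T_n)=n^{k-1}b(n)$ defines a continuous homomorphism $\lambda:\T\to\overline{\Q}_p$, and
\begin{equation}\label{eq:key}
\mu(T)\le C\big(\nu(\lambda(T))+1\big)\qquad\text{for all }T\in\T.
\end{equation}
\end{theorem}

We postpone the proof until we have shown that a single component can detect a pole.

\subsection{Detecting a pole}

\begin{lemma}\label{le:pole}
Let $h$ be a weakly holomorphic form of weight $k\le0$ on $\Gamma(N)$ with a pole. Let $s$ be large and $M'=\operatorname{lcm}(N,p^s)$. Then there are $x\in\mathbb{P}^1(\Z/p^s\Z)$ and $g\in S_{2-k}(\Gamma(M'))$ with $\langle h,g\rangle_x\ne0$.
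\end{lemma}

Here the pairing is computed at level $M'$. Adding auxiliary level prime to $p$ only multiplies it by a positive integer.

\begin{proof}
After applying an element of $\mathrm{SL}_2(\Z)$, we may assume that there is a pole at $\infty$. Put $\Gamma_s=\Gamma(N)\cap\Gamma_0(p^s)$, and let $\Sigma_s$ be the set of its cusps with denominator divisible by $p^s$. The group $\Gamma_s$ is normal of bounded index in $\Gamma_0(p^s)$. So $\Sigma_s$ has bounded size, and its cusps have width $N$. The total order of the poles of $h$ on $\Sigma_s$ is therefore bounded as $s\to\infty$.

Suppose that $\langle h,g\rangle_\infty=0$ for all $g\in S_{2-k}(\Gamma_s)$. By Serre duality, there is a form of weight $k$ on $\Gamma_s$ with the same principal parts as $h$ on $\Sigma_s$ and no other poles. If $k<0$, this contradicts the valence formula for large $s$. If $k=0$, it gives a map of bounded degree from $X(\Gamma_s)$ to $\mathbb{P}^1$. This is impossible for large $s$, because the gonality of a congruence modular curve grows at least linearly with its index \cite{Abr}.
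\end{proof}

\subsection{An eigenfunctional}

\begin{proof}[Proof of Theorem \ref{th:newform}]
Since $k\le0$, the form $f$ has a pole. Let $-e<0$ be the least exponent of $q$ occurring in any $f|\gamma$ with $\gamma\in\mathrm{SL}_2(\Z)$. Then $-ne$ occurs in some $(T_nf)|\gamma$, because just one term of the Hecke sum can reach that exponent. Thus Hecke operators preserve the property of having a pole. Choose a prime $\ell_0\equiv-1\pmod N$, and apply Lemma \ref{le:pole} to
$$h=T_{\ell_0}\prod_{n\in S}T_n\,f.$$

At level $\Gamma(M')$, the operator $T_n$ is defined by the matrices of determinant $n$ congruent to $\operatorname{diag}(1,n)$ modulo $M'$. They send the cusps with label $x=(u:v)$ to those with label $nx:=(u:nv)$. Residues are compatible with pullback and trace, so
$$\langle T_nh_1,g\rangle_x=n^{k-1}\langle h_1,T_n'g\rangle_{nx}$$
for every $h_1$, where $T_n'$ is the Hecke operator defined by the adjugate matrices.

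The operators $T_n'$ are simultaneously diagonalizable on cusp forms. The permutations $x\mapsto nx$ are diagonalized by Dirichlet characters. Hence each $\langle\cdot,g\rangle_x$ is a sum of eigenfunctionals $\Lambda$, each a linear combination of such pairings, with
$$\Lambda(T_nh_1)=n^{k-1}b(n)\Lambda(h_1).$$
Here $\sum b(n)q^n$ is a newform of level dividing a power of $N$; we absorb the Dirichlet character by twisting.

Choose $\Lambda$ with $\Lambda(h)\ne0$. Then $\Lambda(f)\ne0$, $b(\ell_0)\ne0$, and $b(n)\ne0$ for $n\in S$. Since $8\mid N$, the prime $\ell_0$ is inert in every imaginary quadratic field unramified outside $N$. So the newform does not have complex multiplication.

Parts (1) and (3) of Theorem \ref{th:ss} give $\nu(\Lambda(Tf))\ge c\,\mu(T)-C$ for $T\in\cH$. As $\Lambda(Tf)=\lambda(T)\Lambda(f)$, this proves the continuity of $\lambda$ and \eqref{eq:key}.
\end{proof}

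By the Chebotarev theorem, $\lambda\circ t$ is the trace of a twist $\rho$ of the representation attached to the newform. By Ribet \cite[\S4]{Rib}, the restriction of $\rho$ to any open subgroup is absolutely irreducible. In particular,
\begin{equation}\label{eq:span}
\rho(H)\text{ spans the $2\times2$ matrices for every open subgroup }H\subset G.
\end{equation}

\section{$p$-Adic analysis for $a(n)$}\label{sec:padic}

\subsection{Additive functions}

Liu \cite[Theorem 17.1]{Liu} proves that there is an absolute constant $\beta<1$ such that no Dedekind zeta function has a zero with real part greater than $\beta$. A Galois extension of $\Q$ of degree $m$, unramified outside $N$, has logarithmic discriminant $O_N(m\log 2m)$ \cite[\S1]{Ser81}. The explicit formula of Lagarias and Odlyzko \cite{LO} therefore gives $\eta>0$ with the following property. If $X\subset G$ is stable under conjugation and is defined in a quotient of order at most $y^\eta$, then
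\begin{equation}\label{eq:cheb}
\#\{\ell\le y:\Frob_\ell\in X\}=\operatorname{meas}(X)\operatorname{Li}(y)+O_N(y^{1-\eta}).
\end{equation}

\begin{lemma}\label{le:additive}
Let $\rho:G\to\mathrm{GL}_2(K)$ be continuous, where $K/\Q_p$ is finite, and suppose that $m_\rho:=\int_G\nu(\tr\rho)<\infty$. Put $\nu_\ell=\nu(\tr\rho(\Frob_\ell))$. Then $\sum_{\nu_\ell=\infty}1/\ell$ converges, uniformly in $\rho$ when $K$ and $m_\rho$ are fixed. Moreover, for almost all $n$,
$$\sum_{\ell\mid n,\ \nu_\ell<\infty}\nu_\ell=(m_\rho+o(1))\log\log n.$$
\end{lemma}

\begin{proof}
Choose a stable lattice. The image of $\rho$ modulo $p^j$ has order $\exp(O_K(j))$. Call $\ell$ exceptional if $\nu_\ell>\sqrt{\log\ell}$. By \eqref{eq:cheb} and Markov's inequality, the exceptional primes in $(y,2y]$ have reciprocal sum $O((\log y)^{-3/2})$. Summing over dyadic $y$ proves the first claim. It also shows that the exceptional primes contribute $o(\log\log n)$ to the displayed sum for almost all $n$.

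For a fixed $R$, the Tur\'an--Kubilius inequality shows that $\sum_{\ell\mid n}\min(\nu_\ell,R)$ has normal order $\int\min(\nu(\tr\rho),R)\cdot\log\log n$. By \eqref{eq:cheb}, the remaining contribution of the non-exceptional primes has average over $n\le x$ at most
$$\Big(\int_G\max(\nu(\tr\rho)-R,0)+o(1)\Big)\log\log x.$$
Let $R\to\infty$.
\end{proof}

\subsection{Valuations on a coset}

We say that an open normal subgroup $H\subset G$ is \emph{adapted} to an open ideal $\fa$ if $t(\sigma\theta)\equiv t(\sigma)$ and $d(\theta)\equiv1$ modulo $\fa$ for all $\sigma\in G$ and $\theta\in H$. Every sufficiently small $H$ is adapted.

\begin{lemma}\label{le:mean}
Let $H$ be adapted to $\fa$, and let $L\ge1$. Let $\psi$ be a continuous $\Z_p$-linear map from $\T$ to a finite extension of $\Q_p$, with $\nu(\psi(\fa^i))\ge(2L+2)i$ for all $i\ge0$. If $\nu\circ\psi\circ t$ has minimum $A<\infty$ on a coset of $H$, then its mean on that coset is at most $A+2A/L$.
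\end{lemma}

\begin{proof}
Let the minimum be attained at $\sigma$, and let $\theta\in H$. By \eqref{eq:CH} and induction, $t(\sigma(\theta-1)^i)\in\fa^{\lceil i/2\rceil}$. For $x\in\widehat{\Z}$ with $p$-component $x_p$, the binomial theorem and continuity give
$$\psi(t(\sigma\theta^x))=\sum_{i\ge0}\binom{x_p}{i}\psi\big(t(\sigma(\theta-1)^i)\big)=\sum_{i\ge0}c_ix_p^i,$$
where $\nu(c_i)\ge Li$ and $\nu(c_0)=A$. By Weierstrass preparation, the valuation of this series equals $A'+\sum_\alpha\nu(x_p-\alpha)$. Here $A'\le A$, and $\alpha$ runs over at most $A/L$ integral roots.

For an integer $e\ge0$, the condition $\nu(x_p-\alpha)>e$ confines $x_p$ to one class modulo $p^{e+1}$. So the mean of $\nu(x_p-\alpha)$ over $x_p\in\Z_p^\times$ is at most $\sum_{e\ge0}((p-1)p^e)^{-1}\le2$.

Finally, for $x\in\widehat{\Z}^\times$ the map $\theta\mapsto\theta^x$ permutes every finite quotient of $H$, and so preserves Haar measure. Averaging over both $x$ and $\theta$ proves the lemma.
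\end{proof}

Take $\psi=\lambda$ and $\fa$ small. By \eqref{eq:span}, $\tr\rho$ does not vanish identically on any coset. Thus the representation of Sect.~\ref{sec:new} has $m_\rho<\infty$.

\subsection{Comparing cosets}

From now on we replace $f$ by $\sum_{n\in\cC}a(n)q^n$, and $N$ by $N^2$. The new form is a combination of quadratic twists of the old one. It has the same character and is again $p$-tame. We assume that it is nonzero. Let $\varphi(T)$ be the coefficient of $q$ in $Tf$. Then
$$a(n)=\varphi(T_n)\quad(n\in\cC),\qquad \mu(T)=\min_{(n,N)=1}\nu(\varphi(TT_n)).$$

Let $G^2$ be the closed subgroup generated by squares. Since $8\mid N$, we may identify $G/G^2$ with the group of square classes. Let $H\subset G^2$ be open and normal in $G$. For any $e_1,\dots,e_4\in H$, put
\begin{equation}\label{eq:D}
\Delta:=\det\big(t(e_ie_j)\big),\qquad D:=2\Delta^{2[G:H]}.
\end{equation}

\begin{lemma}\label{le:coset}
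Let $(m,N)=1$, and let $\sigma\in G$ lie in the square class of $m\cC$. Then
$$\min_{\tau\in\sigma H}\nu\big(\varphi(T_mt(\tau))\big)\le\mu(DT_m).$$
\end{lemma}

\begin{proof}
For any $\sigma\in G$, let $\T_\sigma$ be the closed $\Z_p$-span of $t(\sigma H)$. The identity
\begin{equation}\label{eq:product}
t(\sigma)t(\tau)=t(\sigma\tau)+d(\tau)t(\sigma\tau^{-1})
\end{equation}
shows that $\T_\sigma$ is stable under multiplication by $t(H)$. It is therefore stable under $\Delta$ and its cofactors $\Delta_{ij}$. Using dual bases for the trace form on $2\times2$ matrices, we have
\begin{align*}
\Delta\,t(\sigma\tau)&=\sum_{i,j}\Delta_{ij}\,t(\sigma e_i)\,t(\tau e_j),\\
\Delta\,t(\sigma)t(\tau)&=\sum_{i,j}\Delta_{ij}\,t(\sigma e_i\tau e_j).
\end{align*}
Also $\T_\tau=\T_{\tau^{-1}}$, because $t(\tau)=d(\tau)t(\tau^{-1})$. Hence
$$\Delta^2\T_{\sigma\tau}\subset\Delta\T_\sigma\T_{\tau^{-1}}\subset\T_{\sigma\tau^{-1}}.$$
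Replacing $\sigma$ by $\sigma\tau$ gives $\Delta^2\T_{\sigma\tau^2}\subset\T_\sigma$. Each element of $G^2/H$ is a product of at most $[G:H]$ squares, so
$$\Delta^{2[G:H]}\T_\tau\subset\T_\sigma\qquad\text{for all }\tau\in\sigma G^2.$$

By the Hecke relations, \eqref{eq:product}, and $t(1)=2$, the operator $2T_n$ is a $\Z_p$-combination of values $t(\tau)$ with $\tau$ in the square class of $n$. Thus $DT_n\in\T_\sigma$ whenever $n$ and $\sigma$ lie in the same square class. Since $D$ is a polynomial in values of $t$ on $G^2$, the series $DT_mf$ is supported on the square class of $m\cC$. Each of its coefficients therefore lies in $\varphi(T_m\T_\sigma)$.
\end{proof}

\subsection{The largest prime factor}

\begin{theorem}\label{th:transfer}
Let $B\ge1$ and $0<\varepsilon<1$. There is an open normal subgroup $H\subset G^2$ of $G$ with the following property. For every $D$ as in \eqref{eq:D} and all large $x$, at most $\varepsilon x$ integers $n\le x$ in $\cC$ satisfy both
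$$\mu(DT_n)\le B\log\log x\qquad\text{and}\qquad\nu(a(n))>\mu(DT_n)+\varepsilon\log\log x.$$
\end{theorem}

\begin{proof}
Choose $\delta>0$ so small that, apart from at most $\varepsilon x/2$ exceptions, each $n\le x$ has the form $m\ell$ with $\ell>x^\delta$ prime and $\ell\nmid m$. Then $a(n)=\varphi(T_mt(\Frob_\ell))$ and $\mu(DT_m)\le\mu(DT_n)$.

Let $L$ be large. Take $\fa$ from Theorem \ref{th:contract} with $2L+2$ in place of $L$, and let $H$ be adapted to it. Fix $m\le x^{1-\delta}$ prime to $N$ with $\mu(DT_m)\le B\log\log x$. Let $X_m$ be the set of $\tau$ in the square class of $m\cC$ such that
$$\nu\big(\varphi(T_mt(\tau))\big)>\mu(DT_m)+\varepsilon\log\log x.$$
On each coset of $H$ in this class, apply Lemma \ref{le:coset}, and then Lemma \ref{le:mean} with $\psi(T)=\varphi(T_mT)$. Markov's inequality for the excess over the minimum gives $\operatorname{meas}(X_m)\le2B/(L\varepsilon)$.

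By Theorem \ref{th:galois}, $X_m$ is defined in a quotient of order $\exp(O((\log\log x)^2))$. For large $x$ this is less than $x^{\delta\eta}$, so \eqref{eq:cheb} applies with $y=x/m$, uniformly in $m$. The number of pairs $(m,\ell)$ with $m\ell\le x$ and $\Frob_\ell\in X_m$ is thus
$$\ll\frac{B}{L\varepsilon}\sum_{m\le x^{1-\delta}}\frac{x}{m\log(x/m)}\ll\frac{Bx}{L\varepsilon\delta}.$$
This is at most $\varepsilon x/2$ once $L$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Take the newform of Theorem \ref{th:newform}, let $C$ be the constant in \eqref{eq:key}, and put $B=Cm_\rho+1$. Given $\varepsilon$, take $H$ from Theorem \ref{th:transfer}. By \eqref{eq:span}, we can choose the $e_i$ so that $\lambda(D)\ne0$.

For almost all $n$ with $b(n)\ne0$, the squarefull part of $n$ contributes $o(\log\log n)$ to $\nu(b(n))$. For almost all such $n$, Lemma \ref{le:additive} and \eqref{eq:key} therefore give
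$$\mu(DT_n)\le C\big(\nu(b(n))+\nu(\lambda(D))+1\big)\le B\log\log n.$$
By Theorem \ref{th:transfer}, the $n\in\cC$ with $b(n)\neq0$ and $\nu(a(n))>(B+1)\log\log n$ have upper density at most $\varepsilon$. Since $B$ does not depend on $\varepsilon$, they have density zero.

Lastly, $\sum_{b(\ell)=0}1/\ell$ converges. So the squarefree $n\in\cC$ with $b(n)\ne0$ have positive density.
\end{proof}

\section{$2$-Adic analysis for $j$}\label{sec:j}

In this section $p=2$, $k=0$, and $N$ is a power of $2$. The square classes are then the odd classes modulo $8$. Let $U(\sum a_nq^n)=\sum a_{2n}q^n$.

\subsection{Modular equations}

The modular equation of order $3$ for $X=\xi(q)$ and $Y=\xi(q^3)$ is
\begin{align}\label{eq:mod3}
X^4+Y^4={}&XY+72XY(X+Y)+900XY(X^2+Y^2)-28422X^2Y^2\notag\\
&+294912X^2Y^2(X+Y)+2^{24}X^3Y^3.
\end{align}
Its four roots in $Y$ are the Hecke translates of $\xi$. We also need the Hauptmodul of $X_0(4)$ given by
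$$\kappa=\kappa(q):=1+16q\,\frac{E(q^4)^8}{E(q)^8}.$$
It is the fourth power of $\sum_{n\in\Z} q^{n^2}/\sum_{n\in\Z}(-q)^{n^2}$, and it satisfies
\begin{equation}\label{eq:mod2}
16\xi=\kappa(\kappa-1),\qquad \kappa(-q)=\kappa(q)^{-1}.
\end{equation}
These classical identities can be checked by comparing finitely many coefficients.

\subsection{Eigenforms}

For $h=\sum_{i\ge1}h_i\xi^i$ with $h_i\in\Q_2$, put
$$\nu_{[r]}(h):=\inf_i\big(\nu(h_i)-ri\big).$$
Let $\mathcal{S}_r$ be the Banach space of those $h$ for which $\nu(h_i)-ri\to\infty$. It is the space of $r/12$-overconvergent cusp forms of weight $0$ and tame level $1$. We use two results about it.
\begin{itemize}
\item Buzzard and Calegari \cite{BC}: the nonzero eigenvalues of $U$ are simple and have distinct valuations.
\item Loeffler \cite{Loe}: for $5<r<7$, the corresponding eigenforms $\phi_1,\phi_2,\dots$ are an orthogonal basis of $\mathcal{S}_r$.
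\end{itemize}
Normalize by $\nu_{[6]}(\phi_i)=0$, and write $h=\sum\pi_i(h)\phi_i$. Each $\pi_i$ is continuous on $\mathcal{S}_{11/2}$. Since the eigenvalues of $U$ are simple, $T_n\phi_i=\lambda_i(n)\phi_i$ with $\lambda_i(n)\in\Z_2$.

By the theory of Coleman families \cite{Col,Buz}, the system $\lambda_i$ is a $2$-adic limit of eigenvalue systems of cusp forms of level one. Hence $\lambda_i(\ell)=\tr\rho_i(\Frob_\ell)$ for an odd representation $\rho_i:G\to\mathrm{GL}_2(\Z_2)$ with $\det\rho_i(\Frob_\ell)=\ell^{-1}$. Hatada \cite{Hat} proved that every eigenvalue of $T_\ell$ on cusp forms of level one is congruent to $1+\ell$ modulo $8$. Passing to the limit,
\begin{equation}\label{eq:hatada}
\lambda_i(\ell)\equiv1+\ell\pmod8.
\end{equation}

\begin{theorem}\label{th:two}
For every $i$ we have $\int_G\nu(\tr\rho_i)=2$.
\end{theorem}

\begin{proof}
Write $t_i=\tr\rho_i$. By \eqref{eq:hatada}, the valuation of $t_i$ is $1$, $2$, $1$ on the classes $1$, $3$, $5$ modulo $8$, and $t_i\in8\Z_2$ on the class $7$. It suffices to show that on this last class $t_i$ is uniformly distributed in $8\Z_2$. The mean is then $(1+2+1+4)/4$.

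Take $\sigma$ in the class $7$ and $\theta$ in the class $5$, and put $y_x=t_i(\sigma\theta^{2x})/8$. By \eqref{eq:product},
$$8y_1=t_i(\theta)t_i(\sigma\theta)-8d(\theta)y_0.$$
The product on the right has valuation $3$, so $y_1-y_0$ is odd.

The matrix $\rho_i(\theta^2)$ has trace $2$ and determinant $1$ modulo $8$. By \eqref{eq:CH}, the $r$th Mahler coefficient of $y_x$ is divisible by $8^{\lfloor r/2\rfloor}$. Moreover,
$$\nu\Big(\binom xr-\binom{x'}r\Big)\ge\nu(x-x')-\lfloor\log_2r\rfloor.$$
Hence $x\mapsto y_x$ is an isometry of $\Z_2$, and so preserves measure. Averaging over $\sigma$ completes the proof.
\end{proof}

\subsection{Recovering a form from one progression}

\begin{theorem}\label{th:recover}
There are absolute constants $0<c<1$ and $C$ with the following property. Let $h\in\mathcal{S}_6$ and $y\in\Z$, with $\nu_{[6]}(h)\ge y$. Suppose that the coefficients of $h$ on one odd class modulo $8$ are divisible by $2^j$. Then
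$$\nu_{[11/2]}(h)\ge y+c(j-y)-C.$$
\end{theorem}

\begin{proof}
By scaling we may take $y=0$. We first pass from one class to all odd indices.

Put $\zeta=2^6\xi$. After division by $X^4$, equation \eqref{eq:mod3} becomes a monic quartic in $W=Y/X$ over $\Z[\zeta,\zeta^{-1}]$. This quartic is congruent to $(W-1)^4$ modulo $2^7$. Newton's identities then give $3T_3\zeta^i\equiv4\zeta^i\pmod{2^7\Z[\zeta]}$. Combining this with \eqref{eq:hatada} and the orthogonality of the $\phi_i$, we see that both
$$V=\tfrac34T_3\qquad\text{and}\qquad V=\tfrac56T_5$$
are congruent to $1$ modulo $4$ as operators on $\mathcal{S}_6$. For either of them,
\begin{equation}\label{eq:sqrt}
1=V\sum_{r\ge0}\binom{-1/2}{r}(V^2-1)^r.
\end{equation}
The $r$th term has norm at most $2^{-r}$. It is also an odd polynomial in $T_\ell$, where $\ell=3$ or $5$, with coefficients in $2^{-6r-2}\Z_2$.

Suppose that $\ell n$ lies in the given class. Apply \eqref{eq:sqrt} to $T_nh$ and take the coefficient of $q$. The $r$th term has valuation at least $\max(r,j-6r-2)\ge(j-2)/7$, and therefore so does the $n$th coefficient of $h$. Two such steps reach every odd class. Thus all coefficients of odd index have valuation at least $j_1=(j-16)/49$.

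Next, \eqref{eq:mod2} gives $\zeta=2\kappa(2\kappa-2)$. So $h=\sum_{r\ge0}g_r\kappa^r$ with $\nu(g_r)\ge r$, and
$$h(q)-h(-q)=\sum_{r\ge1}g_r(\kappa^r-\kappa^{-r}).$$
We may assume that $h\neq0$. Let $\alpha=\min_{r\ge1}\nu(g_r)$. After division by $2^\alpha$, the right side reduces modulo $2$ to a nonzero Laurent polynomial with exponents in $[-\alpha,\alpha]$. This vanishes to order at most $2\alpha$ at $\kappa=1$. Since $(\kappa-1)/16\in q+q^2\Z[[q]]$, some coefficient of $h(q)-h(-q)$ has valuation at most $\alpha+8\alpha$. Therefore $\alpha\ge j_1/9$.

As $h$ vanishes at $\kappa=1$, we also have $\nu(g_0)\ge\alpha$. Hence $\nu(g_r)\ge\frac34r+\frac14\alpha$ for every $r$, so that $|h|\le2^{-\alpha/4}$ on the disc $|\kappa|\le2^{3/4}$. By \eqref{eq:mod2}, this disc maps onto $|\xi|\le2^{11/2}$. We conclude that $\nu_{[11/2]}(h)\ge j_1/36$.
\end{proof}

\subsection{The normal order}

\begin{proof}[Proof of Theorem \ref{th:j}]
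It is classical that $Uj\in\Z[\xi]$, and that $U$ maps a polynomial of degree $m$ in $\xi$ to one of degree $2m$. The multiples of $2^e$ have density $2^{-e}$, so it suffices to treat odd $n$. Call the given polynomial $f_0$. We may remove its constant term and scale it so that $\nu_{[6]}(f_0)\ge0$.

We begin with the lower bound. For odd $n$, put
$$y_n:=\nu_{[6]}(T_nf_0)\ge\inf_i\nu(\lambda_i(n)).$$
For a fixed integer $R$, Hermite's theorem shows that the $\rho_i$ have only finitely many reductions modulo $2^R$. We can therefore apply the Tur\'an--Kubilius inequality to the sums $\sum_{\ell\,\|\,n}\min(\nu(\lambda_i(\ell)),R)$ for all $i$ at once. By the proof of Theorem \ref{th:two}, they share the normal order $(2-2^{1-R})\log\log n$. Letting $R\to\infty$, we find that for almost all odd $n$,
\begin{equation}\label{eq:lower}
\nu(a(n))\ge y_n\ge(2-o(1))\log\log n.
\end{equation}

For the upper bound, let $f$ be the part of $f_0$ supported on one odd class $\cC$ modulo $8$. It is nonzero by Theorem \ref{th:recover}, so Sect.~\ref{sec:padic} applies to it. Fix $\varepsilon>0$, and make the following choices in order.
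\begin{enumerate}
\item By Lemma \ref{le:additive} and Theorem \ref{th:two}, choose $z$ such that, for every $i$,
$$\sum_{\ell>z,\ \lambda_i(\ell)=0}\frac1\ell+\sum_{\ell>z}\frac1{\ell^2}<\varepsilon.$$
\item Choose a finite set $S$ of odd integers which contains the $z$-smooth part of every odd $n$ outside a set of density at most $\varepsilon$.
\item Take the newform of Theorem \ref{th:newform} for this $S$, and take $H$ from Theorem \ref{th:transfer} with $B=3$.
\item By \eqref{eq:span}, choose $D$ with $\lambda(D)\ne0$. Then \eqref{eq:key} gives $DT_mf\ne0$ for every $m\in S$.
\end{enumerate}

The element $D$ is a limit in $\T$ of polynomials $D'$ in the $T_\ell$ with $\ell\equiv1\pmod8$. By Theorem \ref{th:recover}, the forms $D'f_0$ converge in $\mathcal{S}_{11/2}$ to a form $h$. The part of $T_nh$ on the class $n\cC$ is $DT_nf$. Applying Theorem \ref{th:recover} to $D'T_nf_0$ and passing to the limit, we obtain
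\begin{equation}\label{eq:upper}
\nu_{[11/2]}(T_nh)\ge y_n+c\big(\mu(DT_n)-y_n\big)-C.
\end{equation}

For each $m\in S$ we have $T_mh\ne0$, so there is $i=i(m)$ with $\lambda_i(m)\pi_i(h)\ne0$. Consider the odd $n$ with $z$-smooth part $m$. By the choice of $z$, all but a proportion at most $\varepsilon$ of them have $n/m$ squarefree and $\lambda_i(n)\ne0$. For almost all of these, Lemma \ref{le:additive} and Theorem \ref{th:two} give
$$\nu_{[11/2]}(T_nh)\le\nu(\lambda_i(n))+O(1)=(2+o(1))\log\log n.$$
Together with \eqref{eq:lower} and \eqref{eq:upper}, this forces $\mu(DT_n)\le(2+o(1))\log\log n$.

Theorem \ref{th:transfer} now shows that $\nu(a(n))\le(2+2\varepsilon)\log\log n$ for all $n\in\cC$ outside a set of upper density at most $3\varepsilon$. Since $\varepsilon$ and $\cC$ were arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:end}

We end with two remarks. The first concerns the question of Chern and Sellers \cite{CS}. Inequality \eqref{eq:every} holds for every index. It gives a set of primes of positive density such that, for any distinct $\ell_1,\dots,\ell_i$ in this set,
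$$PDO(2^e\ell_1\cdots\ell_i\,n)\equiv0\pmod{2^i}$$
for all $e\ge0$ and all $n$ prime to $\ell_1\cdots\ell_i$. Theorem \ref{th:main}(2) shows that, up to a constant factor in the exponent, these congruences account for all of the divisibility at almost every index to which it applies.

The second concerns what is not proved here. In Theorem \ref{th:main}(2) we have not removed the condition $b(n)\ne0$, although the newform can be chosen nonzero at any prescribed finite set of indices prime to $N$. Nor have we shown that a normal order exists in general. For $j$ at $p=2$, both points were settled by a complete system of overconvergent eigenforms whose traces all have the same mean valuation. The series $\sum PO(n)q^{24n+1}$ is annihilated by $U$, so an exact constant for $PO(n)$ would need a different source. Forms of half-integral weight, including the generating function for unrestricted partitions, lie outside the method.

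\begin{thebibliography}{99}

\bibitem{Abr} D. Abramovich, A linear lower bound on the gonality of modular curves, \emph{Int. Math. Res. Not.} (1996), 1005--1011.

\bibitem{ALL} G. E. Andrews, R. P. Lewis, and J. Lovejoy, Partitions with designated summands, \emph{Acta Arith.} \textbf{105} (2002), 51--66.

\bibitem{BS} J. Bella\"{\i}che and K. Soundararajan, The number of nonzero coefficients of modular forms (mod $p$), \emph{Algebra Number Theory} \textbf{9} (2015), 1825--1856.

\bibitem{Buz} K. Buzzard, Eigenvarieties, in: \emph{$L$-functions and Galois Representations}, Cambridge Univ. Press, 2007, 59--120.

\bibitem{BC} K. Buzzard and F. Calegari, Slopes of overconvergent $2$-adic modular forms, \emph{Compos. Math.} \textbf{141} (2005), 591--604.

\bibitem{CS} S. Chern and J. A. Sellers, An infinite family of internal congruences modulo powers of $2$ for partitions into odd parts with designated summands, arXiv preprint, 2023.

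\bibitem{Col} R. F. Coleman, $p$-adic Banach spaces and families of modular forms, \emph{Invent. Math.} \textbf{127} (1997), 417--479.

\bibitem{GO} B. Gordon and K. Ono, Divisibility of certain partition functions by powers of primes, \emph{Ramanujan J.} \textbf{1} (1997), 25--34.

\bibitem{Hat} K. Hatada, Eigenvalues of Hecke operators on $\mathrm{SL}(2,\Z)$, \emph{Math. Ann.} \textbf{239} (1979), 75--96.

\bibitem{KM} N. M. Katz and B. Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Princeton Univ. Press, 1985.

\bibitem{Kol} O. Kolberg, Congruences for the coefficients of the modular invariant $j(\tau)$ modulo powers of $2$, \emph{\AA rbok Univ. Bergen Mat.-Natur. Ser.} (1961), no.~16.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in: \emph{Algebraic Number Fields}, Academic Press, 1977, 409--464.

\bibitem{Leh} J. Lehner, Further congruence properties of the Fourier coefficients of the modular invariant $j(\tau)$, \emph{Amer. J. Math.} \textbf{71} (1949), 373--386.

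\bibitem{Liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

\bibitem{Loe} D. Loeffler, Spectral expansions of overconvergent modular functions, \emph{Int. Math. Res. Not.} (2007); arXiv:math/0701168.

\bibitem{OAI} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 2026, github.com/openai/math.

\bibitem{Pan} L. Pan, A note on some $p$-adic analytic Hecke actions, arXiv preprint, 2020.

\bibitem{Rib} K. A. Ribet, Galois representations attached to eigenforms with Nebentypus, in: \emph{Modular Functions of One Variable V}, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem{Ser76} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, \emph{Enseign. Math.} \textbf{22} (1976), 227--260.

\bibitem{Ser81} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, \emph{Publ. Math. IH\'ES} \textbf{54} (1981), 123--201.

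\bibitem{Ser96} J.-P. Serre, Two letters on quaternions and modular forms (mod $p$), \emph{Israel J. Math.} \textbf{95} (1996), 281--299.

\bibitem{Tre} S. Treneer, Congruences for the coefficients of weakly holomorphic modular forms, \emph{Proc. London Math. Soc.} \textbf{93} (2006), 304--324.

\bibitem{Up} Divisibility of Fourier coefficients and the $U_p$-operator on weakly holomorphic modular forms, arXiv:2612.46162.

\end{thebibliography}

\end{document}
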